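\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{dsfont}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Ac{\mathcal{A}}
\def\Fc{\mathcal{F}}
\def\Ic{\mathcal{I}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Qc{\mathcal{Q}}
\def\Tc{\mathcal{T}}
\def\Yc{\mathcal{Y}}
\def\p{\mathbf{p}}
\def\one{\mathbf{1}}
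\def\ind{\mathds{1}}
\def\eps{\varepsilon}
\def\tauh{\hat\tau}
\def\Jh{\widehat J}
\def\Sn{\mathrm{Sn}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Exit contract optimization without the monotonicity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal offers one exit contract to $n$ agents, each of whom solves an optimal stopping problem. He, Tan and Zou reduced her problem to a multiple stopping problem when the agents' reward rates are strictly ordered, and left the unordered case open. We treat arbitrary integrable rates. In every filtration, we obtain an exact first best formulation, in which the cost of inducing given exit times is a supremum over weight processes. For ordered rates it reduces to the known formula. When the filtration allows lotteries, for instance when it carries a Brownian motion, the value is also given by $n$ nested standard optimal stopping problems, linked by finite-dimensional minimizations. An example shows that the condition on the filtration cannot be dropped, and that optimal contracts may fail to exist once two rates cross. We also prove the convergence of the discrete-time problems without monotonicity.
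\end{abstract}

\noindent\textbf{MSC2010 subject classification:} 60G40, 49N15, 49M25

\section{Introduction}

Contract theory asks how a principal should design payments for agents who respond in their own interest. In the exit contract problem of He, Tan and Zou \cite{HTZ}, the response is a stopping time, and a single payment scheme has to serve $n$ different agents, as in a voluntary redundancy plan. The principal announces an adapted process $Y$ with $Y_T\ge\xi$. Agent $i$ leaves at the smallest solution $\tauh_i$ of
$$
\sup_{\tau}~\E\Big[\int_0^\tau f_i\,d\mu^A+Y_\tau\Big],
$$
and the principal's value is
$$
V^P=\sup_Y~\E\Big[\sum_{i=1}^n\Big(\int_0^{\tauh_i}g_i\,d\mu^P-Y_{\tauh_i}\Big)\Big].
$$
The main result of \cite{HTZ} (Theorem 2.2, restated in Proposition 2.8) assumes that $f_1<\cdots<f_n$ everywhere. With $\tau_{n+1}:=T$, it reads
\begin{equation}\label{eq:HTZ}
V^P=\sup_{\tau_1\le\cdots\le\tau_n}\E\Big[\sum_{i=1}^n\Big(\int_0^{\tau_i}g_i\,d\mu^P-\sum_{j=i}^n\int_{\tau_j}^{\tau_{j+1}}f_j\,d\mu^A-\xi\Big)\Big].
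\end{equation}
The proof rests on the representation theorem of Bank and El Karoui \cite{BEK}, which needs the ordering. The authors of \cite{HTZ} note that this condition is restrictive, show by an example that \eqref{eq:HTZ} fails without it, and leave open which first best problem should replace it. To our knowledge the question has not been answered since. In particular, their later extension of the representation theorem \cite{HTZ2} still requires a strictly increasing generator.

\vspace{0.5em}

We answer the question for arbitrary integrable $f_1,\dots,f_n$. Give each agent one unit of weight, and allow weight to be moved to an agent only at his exit time. Weights may become negative, but must be nonnegative at time $T$. Let $\Lc(\tau)$ be the set of the resulting weight processes for exit times $\tau=(\tau_1,\dots,\tau_n)$, and set
\begin{equation}\label{eq:Jh}
\Jh(\tau):=\inf_{\lambda\in\Lc(\tau)}\E\Big[\sum_{i=1}^n\int_0^{\tau_i}\big(g_i\,d\mu^P+f_i\,d\mu^A\big)-\int_0^T\lambda\cdot f\,d\mu^A-n\xi\Big].
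\end{equation}
Our main result, Theorem \ref{thm:main}, has two parts.
\begin{itemize}
\item In every filtration, if some contract induces $\tau$, then $\Jh(\tau)$ is the supremum of the principal's reward over all such contracts. Thus $V^P$ is the supremum of $\Jh$ over the implementable exit times. For ordered rates the infimum in \eqref{eq:Jh} is explicit, and one recovers \eqref{eq:HTZ}.
\item If the filtration allows lotteries, implementability can be replaced by an explicit pairwise condition, and $V^P$ is given by a recursion of depth $n$. Each step is an unconstrained optimal stopping problem. The agents' continuation values do not appear in it, and the only added state consists of the set of remaining agents and the weight vector, both constant between exits.
\end{itemize}
The second part covers every filtration carrying a Brownian motion, which may also drive the rewards. In any other filtration, the recursion gives the value for a principal who has access to a public randomization device. Example \ref{ex:main} shows that this value can be strictly larger than $V^P$. It also shows that the existence of an optimal contract, proved in \cite{HTZ} for ordered rates, fails in general. There are, however, always $\eps$-optimal contracts which make at most $n$ acceptable offers before $T$.

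\vspace{0.5em}

Several ingredients come from earlier work. Describing a contract by continuation values is the approach of Sannikov \cite{San}, and we use it together with the martingale form of optimal stopping of Davis and Karatzas \cite{DK}. Keeping one continuation value for each type goes back to Fernandes and Phelan \cite{FP}; see also Cvitani\'c, Wan and Yang \cite{CWY}. Alonso Alvarez, Ekren and Huang \cite{AEH} recently treated a single contract for two unordered types who control a drift, and obtained a control problem with state constraints. Our Lemma \ref{lem:D} is a stopping analogue of the bounds which describe their credible set. Kruse and Strack \cite{KS} implement stopping rules by posted transfers under a single crossing condition.

The use of Lagrange multipliers as a state variable is due to Marcet and Marimon \cite{MM}; see also Pavoni, Sleet and Messner \cite{PSM}, and Kennedy \cite{Ken} for multipliers in optimal stopping. That such recursions compute the value with lotteries in non-convex discrete-time problems is shown in \cite{RC}. The reading of multipliers as a flow between types is that of Cai, Devanur and Weinberg \cite{CDW}, and the reduction of multiple stopping to nested single stopping is that of Kobylanski, Quenez and Rouy-Mironescu \cite{KQR}. Gains from random offers are known in pricing, see Chen, Hu and Wu \cite{CHW}. The present problem raises three further difficulties. The constraints act at random times chosen by the principal. Some of them are strict, because agents leave as early as they can. Finally, lotteries take time to run inside a given filtration.

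\vspace{0.5em}

Section \ref{sec:cont} states and proves the main theorem, and then discusses ordered rates, the case of two agents and the counterexample. Section \ref{sec:disc} deals with the discrete-time approximation. The Appendix recalls the facts on Snell envelopes that we use and proves a finite-dimensional duality lemma.

\section{Exit contracts for unordered agents in continuous time}\label{sec:cont}

We work on a complete probability space $(\Omega,\Fc,\P)$ with a filtration $\F=(\Fc_t)_{t\in[0,T]}$ satisfying the usual conditions, where $0<T<\infty$. We write $\Tc$ for the set of $[0,T]$-valued stopping times, $\Tc_\theta:=\{\tau\in\Tc:\tau\ge\theta\}$ and $\E_\theta:=\E[\,\cdot\,|\Fc_\theta]$. Martingales are taken c\`adl\`ag, and relations between random variables hold almost surely. Let $N:=\{1,\dots,n\}$ and $\one:=(1,\dots,1)\in\R^n$. For $z\in\R^n$ and $y\in\R$, put $z\vee y:=(z^j\vee y)_{j\in N}$. By convention, $\min\emptyset=+\infty$.

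\subsection{Formulation of the problem}

The model is that of \cite{HTZ}. The measures $\mu^A,\mu^P$ on $[0,T]$ are deterministic, finite and atomless, the rates $f_i,g_i$ are progressively measurable, and $\xi$ is $\Fc_T$-measurable. The following condition is in force throughout the paper.

\begin{assumption}\label{ass:int}
For each $i\in N$, $\E\big[|\xi|+\int_0^T|f_i|\,d\mu^A+\int_0^T|g_i|\,d\mu^P\big]<\infty$.
\end{assumption}

We set
$$
A^i_t:=\int_0^tf_i\,d\mu^A,\qquad G^i_t:=A^i_t+\int_0^tg_i\,d\mu^P,\qquad F^i_t:=\E_t[\xi+A^i_T]-A^i_t .
$$
The processes $A^i$ and $G^i$ are continuous and dominated by an integrable random variable.

\subsubsection{Agents' problem}

An optional process $Y$ of class (D) is upper-semicontinuous in expectation (USCE) if $\E[Y_\tau]\ge\limsup_k\E[Y_{\tau_k}]$ whenever $\tau_k\to\tau$ in $\Tc$ and either $\tau_k\ge\tau$ for all $k$, or $(\tau_k)$ is nondecreasing with $\tau_k<\tau$ on $\{\tau>0\}$. The set of admissible contracts is
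$$
\Yc:=\{Y\text{ optional, of class (D), USCE, with }Y_T\ge\xi\}.
$$
Given $Y\in\Yc$, agent $i$ leaves at the smallest maximizer $\tauh_i(Y)$ of $\E[A^i_\tau+Y_\tau]$ over $\Tc$. It exists by Theorem \ref{thm:snell}.

\subsubsection{Principal's problem}

The principal solves
$$
V^P:=\sup_{Y\in\Yc}J^P(Y),\qquad J^P(Y):=\E\Big[\sum_{i=1}^n\Big(\int_0^{\tauh_i(Y)}g_i\,d\mu^P-Y_{\tauh_i(Y)}\Big)\Big].
$$
We call $\Ic:=\{\tauh(Y):Y\in\Yc\}\subset\Tc^n$ the set of implementable exit times. The next condition is used only where it is explicitly invoked.

\begin{assumption}\label{ass:rich}
For all $0\le s<t\le T$, there is an $\Fc_t$-measurable random variable which is uniform on $[0,1]$ and independent of $\Fc_s$.
\end{assumption}

It holds as soon as there is an $\F$-Brownian motion. No independence from $(f,g,\xi)$ is required.

\subsection{Solving the principal's problem}

We first replace the agents' optimization problems by linear inequalities.

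\begin{definition}\label{def:plan}
Let $S\subset N$ and $\theta\in\Tc$. Consider a pair $\p=((\tau_i)_{i\in S},(\eta_j)_{j\in N})$, where $\tau_i\in\Tc_\theta$ and $\eta_j\ge\xi$ is integrable and $\Fc_T$-measurable, and put
$$
Z^j_t=Z^j_t(\p):=\E_t[\eta_j+A^j_T]-A^j_t,\qquad j\in N.
$$
We call $\p$ a \emph{plan}, and write $\p\in\Pc(S,\theta)$, if
\begin{itemize}
\item[(P1)] $Z^i_{\tau_i}\le Z^j_{\tau_i}$ for all $i\in S$ and $j\in N$;
\item[(P2)] $Z^i_{\tau_i}<Z^j_{\tau_i}$ on $\{\tau_i<\tau_j\}$, for all $i,j\in S$.
\end{itemize}
For $\p\in\Pc(N,0)$ we set $J^P(\p):=\E\big[\sum_i(G^i_{\tau_i}-Z^i_0)\big]$.
\end{definition}

Here $S$ stands for the agents still present at time $\theta$. The \emph{trivial plan}, with $\tau_i\equiv T$ and $\eta_j\equiv\xi$, belongs to every $\Pc(S,\theta)$. A plan remains a plan when $\theta$ is decreased or when some of its exit times are forgotten. Finitely many plans in $\Pc(S,\theta)$ can be \emph{pasted} along an $\Fc_\theta$-measurable partition, because the processes $Z$ are then pasted in the same way on $[\theta,T]$.

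\begin{lemma}\label{lem:Y2p}
Let $Y\in\Yc$, $\theta\in\Tc$, and let $\tau_i$ be the smallest maximizer of $\E[A^i_\sigma+Y_\sigma]$ over $\sigma\in\Tc_\theta$. Then there is $\eta$ such that $(\tau,\eta)\in\Pc(N,\theta)$ and, for all $i\in N$,
$$
Z^i_{\tau_i}=Y_{\tau_i},\qquad Z^i_\theta=\esssup_{\sigma\in\Tc_\theta}\E_\theta[A^i_\sigma-A^i_\theta+Y_\sigma].
$$
\end{lemma}

\begin{proof}
Let $M^i-K^i$ be the Mertens decomposition of the Snell envelope of $A^i+Y$, and let $\eta_i:=M^i_T-K^i_\theta-A^i_T$. On $[\theta,T]$ one has $Z^i=M^i-K^i_\theta-A^i\ge Y$. This gives $\eta_i\ge Y_T\ge\xi$ and the value of $Z^i_\theta$. As $A^i+Z^i$ is a martingale, a time $\sigma\in\Tc_\theta$ is optimal for agent $i$ if and only if $Y_\sigma=Z^i_\sigma$. Hence $Z^i_{\tau_i}=Y_{\tau_i}\le Z^j_{\tau_i}$, which is (P1).

Let $E:=\{\tau_i<\tau_j,\ Z^j_{\tau_i}=Y_{\tau_i}\}\in\Fc_{\tau_i\wedge\tau_j}$. By the same criterion, $\tau_i\ind_E+\tau_j\ind_{E^c}$ is optimal for agent $j$. The minimality of $\tau_j$ forces $\P[E]=0$, which is (P2).
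\end{proof}

\begin{proposition}\label{prop:plans}
For every $Y\in\Yc$ there is $\p\in\Pc(N,0)$ with exit times $\tauh(Y)$ and $J^P(\p)=J^P(Y)$. Conversely, let $\p=(\tau,\eta)\in\Pc(N,0)$ and
\begin{equation}\label{eq:Yp}
Y^\p_t:=\begin{cases}\min_jZ^j_t,&t\in\{\tau_1,\dots,\tau_n,T\},\\ \underline Y_t,&\text{otherwise,}\end{cases}
\qquad \underline Y_t:=\E_t\Big[\xi-1-\sum_j\int_0^T|f_j|\,d\mu^A\Big].
\end{equation}
Then $Y^\p\in\Yc$, $\tauh(Y^\p)=\tau$ and $J^P(Y^\p)=J^P(\p)$. In particular, $V^P=\sup_{\p\in\Pc(N,0)}J^P(\p)$.
\end{proposition}

\begin{proof}
If $Y_{\tau_i}=Z^i_{\tau_i}$, then $\E[A^i_{\tau_i}+Y_{\tau_i}]=\E[Z^i_0]$. The first claim therefore follows from Lemma \ref{lem:Y2p}.

For the converse, note that $\underline Y\le\min_jZ^j-1$. So $Y^\p-\underline Y$ is optional, nonnegative, of class (D), and each of its paths vanishes outside a finite set. These paths are upper-semicontinuous. As $\underline Y$ is a martingale, Fatou's lemma shows that $Y^\p$ is USCE, and $Y^\p\in\Yc$. Next, $Y^\p\le Z^i$, with equality at $\tau_i$ by (P1), and with strict inequality on $[0,\tau_i)$ by (P2). Since $A^i+Z^i$ is a martingale, $\tau_i$ is the smallest optimal time of agent $i$, and $J^P(Y^\p)=J^P(\p)$.
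\end{proof}

The next processes take over the role of the ordering. For $i,j\in N$, let $D^{ij}\ge0$ be the optional process such that
$$
D^{ij}_\theta=\esssup_{\sigma\in\Tc_\theta}\E_\theta\Big[\int_\theta^\sigma(f_j-f_i)\,d\mu^A\Big],\qquad\theta\in\Tc,
$$
and set
$$
B^i_t:=\{j\in N:D^{ij}_t=0\},\qquad \Ac:=\big\{\tau\in\Tc^n:\ D^{ij}_{\tau_i}>0\text{ on }\{\tau_i<\tau_j\}\text{ for all }i,j\big\}.
$$
Note that $i\in B^i_t$. The following lemma says that $B^i_t$ consists of the agents who cannot be kept when agent $i$ leaves at time $t$.

\begin{lemma}\label{lem:D}
$\mathrm{(i)}$ Let $\p\in\Pc(S,\theta)$, $j\in S$, $i\in N$ and $\sigma\in\Tc_\theta$. Then $Z^j_\sigma-Z^i_\sigma\le D^{ij}_\sigma$ on $\{\sigma\le\tau_j\}$. Consequently $\Ic\subset\Ac$.

\noindent$\mathrm{(ii)}$ For $i\in N$ and $\theta\in\Tc$, there is a plan in $\Pc(N,\theta)$ with $\tau_i=\theta$ and $Z^j_\theta=F^i_\theta+D^{ij}_\theta$ for all $j\in N$.
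\end{lemma}

\begin{proof}
(i) On $\{\sigma\le\tau_j\}$, optional sampling and (P1) give
$$
Z^j_\sigma-Z^i_\sigma=\E_\sigma\Big[Z^j_{\tau_j}-Z^i_{\tau_j}+\int_\sigma^{\tau_j}(f_j-f_i)\,d\mu^A\Big]\le D^{ij}_\sigma .
$$
Taking $\sigma=\tau_i$ and using (P2) and Proposition \ref{prop:plans}, we get $\Ic\subset\Ac$.

(ii) The process $A^i+F^i$ is a martingale and $A^i$ is continuous, so $F^i\in\Yc$. Apply Lemma \ref{lem:Y2p} to $Y=F^i$.
\end{proof}

We now define the first best reward. For $\tau\in\Tc^n$, let $\Lc(\tau)$ be the set of adapted c\`adl\`ag processes $\lambda$ with values in a finite subset of $\Q^n$ such that, with $\lambda_{0-}:=\one$,
\begin{itemize}
\item $\sum_j\lambda^j_t=n$ for all $t$, and $\lambda^j_T\ge0$ for all $j$;
\item $\lambda$ jumps only at the times $\tau_1,\dots,\tau_n$, and $\lambda^j$ can jump upwards only at $\tau_j$.
\end{itemize}
As in \eqref{eq:Jh}, we put
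$$
J(\tau,\lambda):=\E\Big[\sum_{i=1}^nG^i_{\tau_i}-\int_0^T\lambda\cdot f\,d\mu^A-n\xi\Big],\qquad \Jh(\tau):=\inf_{\lambda\in\Lc(\tau)}J(\tau,\lambda).
$$

It remains to define the recursion. For $S\subset N$ and $\emptyset\ne B\subset S$, let
\begin{align*}
\Lambda_S&:=\Big\{\ell\in\Q^n:\ \sum_j\ell^j=n,\ \ \ell^j\ge0\text{ for }j\notin S\Big\},\\
\Lambda_{S,B}(\ell)&:=\big\{\tilde\ell\in\Lambda_{S\setminus B}:\ \tilde\ell^j\le\ell^j\text{ for }j\notin B\big\},\qquad\ell\in\Lambda_S.
\end{align*}
The second set is not empty: take $\tilde\ell^j=\ell^j\wedge0$ for $j\notin B$ and put the remaining weight on one element of $B$. For $\ell\in\Lambda_S$, let $X^{S,\ell}:=\sum_{i\in S}G^i-\ell\cdot A$. Starting from $W^{\emptyset,\ell}:=-\ell\cdot F$, define by induction on $|S|$
\begin{align}
H^{S,\ell}_t&:=\max_{i\in S}~\inf\big\{W^{S\setminus B,\tilde\ell}_t:\ B=S\cap B^i_t,\ \tilde\ell\in\Lambda_{S,B}(\ell)\big\},\label{eq:H}\\
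W^{S,\ell}_\theta&:=\esssup_{\sigma\in\Tc_\theta}\E_\theta\big[X^{S,\ell}_\sigma-X^{S,\ell}_\theta+H^{S,\ell}_\sigma\big],\qquad\theta\in\Tc.\label{eq:W}
\end{align}
These processes are optional, of class (D), and bounded below by $-n\max_jF^j$. Indeed, this is clear for $W^{\emptyset,\ell}$. In the induction step, $H^{S,\ell}$ is optional because the infimum is countable. It inherits the lower bound, and it is bounded above by the maximum of finitely many processes $W^{S\setminus B,\tilde\ell}$. Theorem \ref{thm:snell} then provides $W^{S,\ell}\ge H^{S,\ell}$, and $X^{S,\ell}+W^{S,\ell}$ is a strong supermartingale.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:int} hold.

\noindent$\mathrm{(i)}$ For every $\tau\in\Ic$,
\begin{equation}\label{eq:cost}
\sup\big\{J^P(Y):Y\in\Yc,\ \tauh(Y)=\tau\big\}=\Jh(\tau).
\end{equation}
Moreover,
\begin{equation}\label{eq:main1}
V^P=\sup_{\tau\in\Ic}\Jh(\tau)\le\sup_{\tau\in\Ac}\Jh(\tau)\le\E\big[W^{N,\one}_0\big].
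\end{equation}
$\mathrm{(ii)}$ If Assumption \ref{ass:rich} also holds, then
\begin{equation}\label{eq:main2}
V^P=\sup_{\tau\in\Ac}\ \inf_{\lambda\in\Lc(\tau)}J(\tau,\lambda)=\E\big[W^{N,\one}_0\big].
\end{equation}
\end{theorem}

\begin{remark}\label{rem:main}
(i) The recursion describes a zero-sum game with at most $n$ rounds. The principal chooses the next exit time and an agent $i$, who leaves together with the remaining members of $B^i$. An opponent then moves weight onto those who leave. The amount taken from agent $j$ is the multiplier of the constraint that $j$ does not prefer the current offer to his own continuation value.

(ii) In any filtration, $\E[W^{N,\one}_0]$ is the principal's value when she may index the contract on an additional independent Brownian motion. To see this, enlarge $\F$ by such a process and take the usual augmentation. Martingales remain martingales. By the Mertens decomposition, the old and new Snell envelopes of an $\F$-optional process of class (D) agree at each fixed time. They therefore have the same right limits, and coincide by Theorem \ref{thm:snell}(i). So $F$, $D$ and $W$ are unchanged, and \eqref{eq:main2} applies in the larger filtration.
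\end{remark}

\subsection{Technical lemmas and proof of the main theorem}

For $\p\in\Pc(S,\theta)$ and $\ell\in\Lambda_S$, let
$$
\Gamma_\theta(\p):=\E_\theta\Big[\sum_{i\in S}(G^i_{\tau_i}-G^i_\theta)\Big],\qquad\Phi^\ell_\theta(\p):=\Gamma_\theta(\p)-\ell\cdot Z_\theta(\p).
$$
In particular, $J^P(\p)=\E[\Phi^\one_0(\p)]$ on $\Pc(N,0)$. With $\underline z:=\min_iZ^i_\theta$, Lemma \ref{lem:D}(i) gives
$$
\ell\cdot Z_\theta=n\underline z+\sum_j\ell^j(Z^j_\theta-\underline z)\ge n\min_iF^i_\theta-\sum_{j\in S}|\ell^j|\max_iD^{ij}_\theta .
$$
Hence the essential supremum of $\Phi^\ell_\theta$ over any nonempty subset of $\Pc(S,\theta)$ is integrable.

Let $\theta\le\sigma$. For $\p\in\Pc(S,\sigma)$, the martingale property of $A+Z$ gives $\Phi^\ell_\theta(\p)=\E_\theta[X^{S,\ell}_\sigma-X^{S,\ell}_\theta+\Phi^\ell_\sigma(\p)]$. If $\Qc\subset\Pc(S,\sigma)$ is nonempty and stable under pasting along $\Fc_\sigma$, the family $\{\Phi^\ell_\sigma(\p):\p\in\Qc\}$ is directed upwards. By monotone convergence,
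\begin{equation}\label{eq:tower}
\esssup_{\p\in\Qc}\Phi^\ell_\theta(\p)=\E_\theta\Big[X^{S,\ell}_\sigma-X^{S,\ell}_\theta+\esssup_{\p\in\Qc}\Phi^\ell_\sigma(\p)\Big],
\end{equation}
and the expectation of either side equals $\sup_{\p\in\Qc}\E[\Phi^\ell_\theta(\p)]$.

The first lemma adds an exit at the beginning of a plan.

\begin{lemma}\label{lem:exit}
Let $\emptyset\ne B\subset S$, $\p=(\tau,\eta)\in\Pc(S\setminus B,\theta)$ and $\bar\p\in\Pc(S,\theta)$. Let $y$ be integrable and $\Fc_\theta$-measurable, and let $E\in\Fc_\theta$ be an event on which
$$
\max_{i\in B}Z^i_\theta(\p)\le y<\min_{j\in S\setminus B}Z^j_\theta(\p).
$$
Let $\tilde\p$ be equal to $\bar\p$ outside $E$, and be given on $E$ by
$$
\tilde\tau_i:=\theta\ \ (i\in B),\qquad\tilde\tau_j:=\tau_j\ \ (j\in S\setminus B),\qquad\tilde\eta_j:=\eta_j+(y-Z^j_\theta(\p))^+\ \ (j\in N).
$$
Then $\tilde\p\in\Pc(S,\theta)$. On $E$, one has $\Gamma_\theta(\tilde\p)=\Gamma_\theta(\p)$ and $Z_\theta(\tilde\p)=Z_\theta(\p)\vee y$.
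\end{lemma}

\begin{proof}
It is enough to argue on $E$ and after $\theta$, where $Z^j(\tilde\p)=Z^j(\p)+(y-Z^j_\theta(\p))^+$. The coordinates in $S\setminus B$ are unchanged and the others do not decrease. So (P1) and (P2) persist for $i\in S\setminus B$. At time $\theta$, the coordinates in $B$ equal $y$, all coordinates are at least $y$, and those in $S\setminus B$ exceed $y$. This gives (P1) and (P2) for $i\in B$.
\end{proof}

We write $\p_k\to\p$ if the exit times and the variables $\eta_j$ converge in $L^1$. Since martingales are right-continuous and of class (D), we have
\begin{equation}\label{eq:rc}
\zeta_k\to\zeta\text{ in }L^1,\quad\theta_k\in\Tc_\theta,\quad\theta_k\to\theta\text{ a.s.}\quad\Longrightarrow\quad\E_{\theta_k}[\zeta_k]\to\E_\theta[\zeta]\text{ in }L^1.
\end{equation}
The next lemma shows that a plan can be slightly delayed, or moved to a fine grid, at a small cost. A grid is a finite subset of $[0,T]$ containing $0$ and $T$.

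\begin{lemma}\label{lem:delay}
Let $\theta_k\in\Tc_\theta$ with $\theta_k\to\theta$ a.s. Let either $\pi_k=[0,T]$ for all $k$, or $(\pi_k)$ be grids whose mesh tends to $0$. For every $\p\in\Pc(S,\theta)$, there are plans $\p_k\in\Pc(S,\theta_k)$ with $\pi_k$-valued exit times such that $\p_k\to\p$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. For $S=\emptyset$ take $\p_k=\p$. Otherwise let
$$
\sigma:=\min_{i\in S}\tau_i,\qquad\sigma_k:=\min\big(\pi_k\cap[\sigma\vee\theta_k,T]\big).
$$
Then $\sigma_k\in\Tc_\sigma$ and $\sigma_k\to\sigma$ a.s. For $\emptyset\ne B\subset S$, let $E_B\in\Fc_\sigma$ be the event that $\{i\in S:\tau_i=\sigma\}=B$. These events form a partition of $\Omega$.

The restriction of $\p$ to $S\setminus B$ lies in $\Pc(S\setminus B,\sigma)$. By induction it is the limit of plans $\p^B_k\in\Pc(S\setminus B,\sigma_k)$ with $\pi_k$-valued exit times. Put
$$
z_{B,k}:=Z_{\sigma_k}(\p^B_k),\qquad y_{B,k}:=\max_{i\in B}z^i_{B,k},\qquad E_{B,k}:=E_B\cap\Big\{y_{B,k}<\min_{j\in S\setminus B}z^j_{B,k}\Big\}.
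$$
By \eqref{eq:rc}, $z_{B,k}\to Z_\sigma(\p)$ in $L^1$. On $E_B$, conditions (P1) and (P2) give
$$
\max_{i\in B}Z^i_\sigma(\p)=\min_{j\in N}Z^j_\sigma(\p)<\min_{j\in S\setminus B}Z^j_\sigma(\p).
$$
Hence $\P[E_B\setminus E_{B,k}]\to0$, and $(y_{B,k}-z^j_{B,k})^+\ind_{E_B}\to0$ in $L^1$ for every $j\in N$.

On $E_{B,k}$, let $\p_k$ be the plan that Lemma \ref{lem:exit} builds at time $\sigma_k$ from $\p^B_k$ and $y_{B,k}$. Outside $\bigcup_BE_{B,k}$, let it be the trivial plan. Then $\p_k\in\Pc(S,\sigma_k)\subset\Pc(S,\theta_k)$, its exit times lie in $\pi_k$, and the two limits above give $\p_k\to\p$.
\end{proof}

We say that $\Qc\subset\Pc(S,\theta)$ is \emph{nearly convex at $\theta$} if every finite convex combination of the random vectors $(\Gamma_\theta(\p),Z_\theta(\p))$, $\p\in\Qc$, is an $L^1$-limit of such vectors. Assumption \ref{ass:rich} enters the proof of Theorem \ref{thm:main} only through the following lemma.

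\begin{lemma}\label{lem:mix}
Under Assumption \ref{ass:rich}, $\Pc(S,\theta)$ is nearly convex at $\theta$.
\end{lemma}

\begin{proof}
Fix $\p^r=(\tau^r,\eta^r)\in\Pc(S,\theta)$, $r=1,\dots,m$, and a probability vector $(q_r)$. Split $[0,1]$ into intervals $I_r$ of lengths $q_r$.

Given $k\ge1$, choose a strictly increasing sequence $0=s_0<s_1<\cdots$ with limit $T$ and steps at most $1/k$. Let $U_h$ be uniform, $\Fc_{s_{h+1}}$-measurable and independent of $\Fc_{s_h}$. On $\{s_{h-1}\le\theta<s_h\}$, set $\theta_k:=s_{h+1}$ and $U:=U_h$. On $\{\theta=T\}$, set $\theta_k:=T$. Then $\theta_k\in\Tc_\theta$ and $\theta_k\le\theta+2/k$. The events $C^r_k:=\{\theta<T,\ U\in I_r\}$ belong to $\Fc_{\theta_k}$ and satisfy $\P[C^r_k|\Fc_\theta]=q_r\ind_{\{\theta<T\}}$.

By Lemma \ref{lem:delay}, there are $\p^r_k\in\Pc(S,\theta_k)$ with $\p^r_k\to\p^r$. Let $\p_k:=\p^r_k$ on $C^r_k$. On $\{\theta=T\}$, all exit times equal $T$ and (P1) is linear in $\eta$, so we may use $\sum_rq_r\eta^r$ there. This defines $\p_k\in\Pc(S,\theta)$, which gives exactly the required convex combination on $\{\theta=T\}$.

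Write $\zeta(\p):=\big(\sum_{i\in S}(G^i_{\tau_i}-G^i_\theta),\ \eta+A_T-A_\theta\big)$, so that $(\Gamma_\theta(\p),Z_\theta(\p))=\E_\theta[\zeta(\p)]$. By dominated convergence, $\zeta(\p^r_k)\to\zeta(\p^r)$ in $L^1$. On $\{\theta<T\}$,
$$
\E_\theta[\zeta(\p_k)]-\sum_rq_r\E_\theta[\zeta(\p^r)]=\sum_r\E_\theta\Big[\ind_{C^r_k}\big(\E_{\theta_k}[\zeta(\p^r_k)]-\E_\theta[\zeta(\p^r)]\big)\Big],
$$
and the right-hand side tends to $0$ in $L^1$ by \eqref{eq:rc}.
\end{proof}

We next dualize the constraints at a single exit time. Given $\emptyset\ne B\subset S$ and $\ell\in\Lambda_S$, define for $(\gamma,z,y)\in\R\times\R^n\times\R$
\begin{equation}\label{eq:Psi}
\Psi(\gamma,z,y):=\begin{cases}\gamma-\ell\cdot(z\vee y),&\text{if }\max_{i\in B}z^i<y<\min_{j\in S\setminus B}z^j,\\-\infty,&\text{otherwise.}\end{cases}
\end{equation}
This function is lower-semicontinuous. Where it is finite, $\Psi(\Gamma_\theta(\p),Z_\theta(\p),y)$ is the value $\Phi^\ell_\theta(\tilde\p)$ of the plan built in Lemma \ref{lem:exit}.

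\begin{lemma}\label{lem:dual}
Let $\Qc\subset\Pc(S\setminus B,\theta)$ be nearly convex at $\theta$, and let $\p^0\in\Qc$. On the event $E:=\{\max_{i\in B}Z^i_\theta(\p^0)<\min_{j\in S\setminus B}Z^j_\theta(\p^0)\}$, one has
\begin{equation}\label{eq:dual}
\inf_{\tilde\ell\in\Lambda_{S,B}(\ell)}\ \esssup_{\p\in\Qc}\Phi^{\tilde\ell}_\theta(\p)\ \le\ \esssup_{\p\in\Qc,\ y\in\Q}\Psi\big(\Gamma_\theta(\p),Z_\theta(\p),y\big).
\end{equation}
\end{lemma}

\begin{proof}
The set $\Lambda_{S,B}(\ell)$ is countable. We can therefore extend $\p^0$ to a sequence $(\p^r)_{r\ge0}$ in $\Qc$ along which all the essential suprema on the left are pointwise suprema. They are a.s. finite. For a finitely supported probability vector $q$, put $(\gamma_q,z_q):=\sum_rq_r(\Gamma_\theta(\p^r),Z_\theta(\p^r))$.

For a.e. $\omega\in E$, Lemma \ref{lem:finite} applies to the convex set of all points $(\gamma_q,z_q)(\omega)$. It bounds the left-hand side of \eqref{eq:dual} by $\sup_{q,y}\Psi(\gamma_q,z_q,y)$. By lower semicontinuity, this supremum may be restricted to the countably many rational pairs $(q,y)$.

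Fix such a pair. By near convexity, there are $\p_k\in\Qc$ with $(\Gamma_\theta(\p_k),Z_\theta(\p_k))\to(\gamma_q,z_q)$ a.s. Then $\Psi(\gamma_q,z_q,y)\le\liminf_k\Psi(\Gamma_\theta(\p_k),Z_\theta(\p_k),y)$, which is at most the right-hand side of \eqref{eq:dual}.
\end{proof}

The last lemma assembles one-step multipliers into a weight process. For $\tau\in\Tc^n$ and $S\subset N$, we write $\tau_S:=T\wedge\min_{i\in S}\tau_i$. In particular, $\tau_\emptyset=T$.

\begin{lemma}\label{lem:rounds}
Let $\tau\in\Tc^n$. For $S\subset N$ and $\ell\in\Lambda_S$, let $u^{S,\ell}$ be integrable and $\Fc_{\tau_S}$-measurable. Assume that $u^{\emptyset,\ell}=-n\xi$ and that, for $S\neq\emptyset$,
\begin{equation}\label{eq:u}
u^{S,\ell}\ \ge\ \inf_{B,\tilde\ell}\ \E_{\tau_S}\Big[X^{S\setminus B,\tilde\ell}_{\tau_{S\setminus B}}-X^{S\setminus B,\tilde\ell}_{\tau_S}+u^{S\setminus B,\tilde\ell}\Big].
\end{equation}
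Here the infimum is pointwise, over $\emptyset\ne B\subset\{i\in S:\tau_i=\tau_S\}$ and $\tilde\ell\in\Lambda_{S,B}(\ell)$. Then
$$
\Jh(\tau)\le\E\big[X^{N,\one}_{\tau_N}+u^{N,\one}\big].
$$
\end{lemma}

\begin{proof}
For given $(S,\ell)$ with $S\ne\emptyset$, enumerate the countably many pairs $(B,\tilde\ell)$. Each is allowed in \eqref{eq:u} on an $\Fc_{\tau_S}$-measurable event, and finitely many of these events cover $\Omega$. Let $h_m$ be the minimum of the conditional expectations in \eqref{eq:u} over the allowed pairs among the first $m$. For large $m$ it is integrable, and $\E[(h_m-u^{S,\ell})^+]\to0$ by dominated convergence. So there is an $\Fc_{\tau_S}$-measurable choice of an allowed pair, taking finitely many values, whose excess over $u^{S,\ell}$ is arbitrarily small in $L^1$.

Fix $\eps>0$ and let $(S_0,\ell_0):=(N,\one)$. We construct random pairs $(S_k,\ell_k)$ taking finitely many values, with $\{(S_k,\ell_k)=(S,\ell)\}\in\Fc_{\tau_S}$. On this event, keep the same pair if $S=\emptyset$. Otherwise make the above choice and set $(S_{k+1},\ell_{k+1}):=(S\setminus B,\tilde\ell)$. The measurability property is preserved because $\tau_S\le\tau_{S\setminus B}$. With $\sigma_k:=\tau_{S_k}$, the choices can be made so that
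$$
\E\big[u^{S_k,\ell_k}\big]\ge\E\big[X^{S_{k+1},\ell_{k+1}}_{\sigma_{k+1}}-X^{S_{k+1},\ell_{k+1}}_{\sigma_k}+u^{S_{k+1},\ell_{k+1}}\big]-\eps,\qquad k=0,\dots,n-1.
$$
One has $S_n=\emptyset$ and $\sigma_n=T$, and $\tau_j=\sigma_k$ for $j\in S_k\setminus S_{k+1}$. Hence
$$
\lambda_t:=\one+\sum_{k=0}^{n-1}(\ell_{k+1}-\ell_k)\ind_{\{\sigma_k\le t\}}
$$
belongs to $\Lc(\tau)$. With $\sigma_{-1}:=0$, we also have
$$
\sum_{k=0}^n\big(X^{S_k,\ell_k}_{\sigma_k}-X^{S_k,\ell_k}_{\sigma_{k-1}}\big)=\sum_iG^i_{\tau_i}-\int_0^T\lambda\cdot f\,d\mu^A .
$$
Summing the $n$ inequalities gives $J(\tau,\lambda)\le\E[X^{N,\one}_{\tau_N}+u^{N,\one}]+n\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.} We first show that
\begin{equation}\label{eq:weak}
J^P(\p)\le\Jh(\tau)\qquad\text{for all }\p=(\tau,\eta)\in\Pc(N,0).
\end{equation}
Let $\lambda\in\Lc(\tau)$. Let $\sigma_1\le\cdots\le\sigma_n$ be the exit times in increasing order, and put $\sigma_0:=0$, $\sigma_{n+1}:=T$, $\ell_0:=\one$ and $\ell_k:=\lambda_{\sigma_k}$ for $1\le k\le n$. The vector $\ell_k-\ell_{k-1}$ is either zero or the jump of $\lambda$ at $\sigma_k$. Its coordinates sum to zero, and coordinate $j$ can be positive only if $\tau_j=\sigma_k$. In that case $Z^j_{\sigma_k}=\min_iZ^i_{\sigma_k}$ by (P1). Therefore $\ell_{k-1}\cdot Z_{\sigma_k}\ge\ell_k\cdot Z_{\sigma_k}$. Further, $\ell_k$ is bounded and $\Fc_{\sigma_k}$-measurable, so
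$$
\E[\ell_k\cdot Z_{\sigma_k}]=\E\big[\ell_k\cdot(A_{\sigma_{k+1}}-A_{\sigma_k})+\ell_k\cdot Z_{\sigma_{k+1}}\big],\qquad k=0,\dots,n.
$$
Combining these relations, we get $\E[\one\cdot Z_0]\ge\E[\int_0^T\lambda\cdot f\,d\mu^A+\lambda_T\cdot\eta]$. Since $\lambda_T\cdot\eta\ge n\xi$, this proves \eqref{eq:weak}.

\vspace{0.5em}

\noindent\emph{Step 2.} Let $\tau\in\Ic$ and fix $\bar\p\in\Pc(N,0)$ with exit times $\tau$. Let $\Qc_S$ be the set of plans in $\Pc(S,\tau_S)$ with exit times $(\tau_i)_{i\in S}$. It contains the restriction of $\bar\p$ and is stable under pasting along $\Fc_{\tau_S}$. As (P1) and (P2) are convex conditions on $\eta$, it is nearly convex at every $\theta\le\tau_S$. Put
$$
u^{S,\ell}:=\esssup_{\p\in\Qc_S}\Phi^\ell_{\tau_S}(\p),
$$
so that $u^{\emptyset,\ell}=-n\xi$.

Let $\emptyset\ne B\subset S$, and let $E_B$ be the event that $\{i\in S:\tau_i=\tau_S\}=B$. Take $\p\in\Qc_{S\setminus B}$ and $y\in\Q$. Apply Lemma \ref{lem:exit} at time $\tau_S$ on the event $E_B\cap\{\Psi(\Gamma_{\tau_S}(\p),Z_{\tau_S}(\p),y)>-\infty\}$, using the restriction of $\bar\p$ elsewhere. The resulting plan lies in $\Qc_S$. Hence
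$$
u^{S,\ell}\ge\Psi\big(\Gamma_{\tau_S}(\p),Z_{\tau_S}(\p),y\big)\quad\text{on }E_B.
$$
Now use Lemma \ref{lem:dual} with $\theta=\tau_S$, $\Qc=\Qc_{S\setminus B}$ and $\p^0$ the restriction of $\bar\p$. By (P2), the event $E$ of that lemma contains $E_B$. Together with \eqref{eq:tower}, this proves \eqref{eq:u} on each $E_B$, hence on $\Omega$. Lemma \ref{lem:rounds} and \eqref{eq:tower} give
$$
\Jh(\tau)\le\E\big[X^{N,\one}_{\tau_N}+u^{N,\one}\big]=\sup_{\p\in\Qc_N}J^P(\p).
$$
With \eqref{eq:weak} and Proposition \ref{prop:plans}, this yields \eqref{eq:cost} and the equality in \eqref{eq:main1}.

\vspace{0.5em}

\noindent\emph{Step 3.} We know from Lemma \ref{lem:D} that $\Ic\subset\Ac$. Let $\tau\in\Ac$, and now put $u^{S,\ell}:=W^{S,\ell}_{\tau_S}$. Again $u^{\emptyset,\ell}=-n\xi$. If $i\in S$ and $\tau_i=\tau_S$, then every $j\in B:=S\cap B^i_{\tau_S}$ satisfies $\tau_j=\tau_S$, by the definition of $\Ac$. By \eqref{eq:H} and \eqref{eq:W},
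$$
u^{S,\ell}\ge H^{S,\ell}_{\tau_S}\ge\inf_{\tilde\ell\in\Lambda_{S,B}(\ell)}W^{S\setminus B,\tilde\ell}_{\tau_S}.
$$
Since each $X^{S\setminus B,\tilde\ell}+W^{S\setminus B,\tilde\ell}$ is a strong supermartingale, \eqref{eq:u} follows. Lemma \ref{lem:rounds} gives
$$
\Jh(\tau)\le\E\big[X^{N,\one}_{\tau_N}+W^{N,\one}_{\tau_N}\big]\le\E\big[W^{N,\one}_0\big].
$$
This completes the proof of (i).

\vspace{0.5em}

\noindent\emph{Step 4.} Let Assumption \ref{ass:rich} hold, and put $w^{S,\ell}_\theta:=\esssup_{\p\in\Pc(S,\theta)}\Phi^\ell_\theta(\p)$. By Proposition \ref{prop:plans} and pasting, $\E[w^{N,\one}_0]=V^P$. So (ii) follows once we show that
\begin{equation}\label{eq:wW}
w^{S,\ell}_\theta\ge W^{S,\ell}_\theta\qquad\text{for all }S\subset N,\ \ell\in\Lambda_S,\ \theta\in\Tc.
\end{equation}
We use induction on $|S|$. For $S=\emptyset$, the trivial plan gives $w^{\emptyset,\ell}_\theta\ge-\ell\cdot F_\theta$.

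Let $i\in B\subset S$ and $\sigma\in\Tc$. Let $\p^0$ be the plan of Lemma \ref{lem:D}(ii) for agent $i$ and time $\sigma$, restricted to $S\setminus B$. On the event $\{S\cap B^i_\sigma=B\}$, one has $Z^j_\sigma(\p^0)=F^i_\sigma$ for $j\in B$ and $Z^j_\sigma(\p^0)>F^i_\sigma$ for $j\in S\setminus B$. By Lemma \ref{lem:mix}, we may apply Lemma \ref{lem:dual} on this event with $\Qc=\Pc(S\setminus B,\sigma)$. By Lemma \ref{lem:exit}, the right-hand side of \eqref{eq:dual} is at most $w^{S,\ell}_\sigma$. With the induction hypothesis, we obtain
$$
w^{S,\ell}_\sigma\ \ge\inf_{\tilde\ell\in\Lambda_{S,B}(\ell)}w^{S\setminus B,\tilde\ell}_\sigma\ \ge\inf_{\tilde\ell\in\Lambda_{S,B}(\ell)}W^{S\setminus B,\tilde\ell}_\sigma\qquad\text{on }\{S\cap B^i_\sigma=B\}.
$$
As $i$ and $B$ are arbitrary, $w^{S,\ell}_\sigma\ge H^{S,\ell}_\sigma$. For $\sigma\in\Tc_\theta$ we have $\Pc(S,\sigma)\subset\Pc(S,\theta)$, so \eqref{eq:tower} gives
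$$
w^{S,\ell}_\theta\ge\E_\theta\big[X^{S,\ell}_\sigma-X^{S,\ell}_\theta+H^{S,\ell}_\sigma\big].
$$
Taking the essential supremum over $\sigma$ proves \eqref{eq:wW}.
\end{proof}

\subsection{Discussion and examples}

We first check that Theorem \ref{thm:main}(i) contains the formula of \cite{HTZ}, in every filtration. Let $e_1,\dots,e_n$ be the canonical basis of $\R^n$.

\begin{corollary}\label{cor:mono}
Assume that $f_1<\cdots<f_n$ and that $\mu^A$ has full support. Then $\Ic=\Ac=\{\tau\in\Tc^n:\tau_1\le\cdots\le\tau_n\}$. For such $\tau$, the supremum in \eqref{eq:cost} is attained, and $\Jh(\tau)=J(\tau,\lambda^\tau)$ with
$$
\lambda^\tau_t:=\sum_{i=1}^ne_{i\vee L_t},\qquad L_t:=\sum_{i=1}^n\ind_{\{\tau_i\le t\}}.
$$
Consequently \eqref{eq:HTZ} holds.
\end{corollary}

\begin{proof}
For $j<i$ one has $D^{ij}=0$, so the elements of $\Ac$ are ordered. Conversely, let $\tau$ be ordered and $\eta_i:=\xi+\int_0^T(f_{i\vee L_t}(t)-f_i(t))\,\mu^A(dt)\ge\xi$. With oriented integrals,
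$$
Z^{i+1}_{\tau_k}-Z^i_{\tau_k}=\E_{\tau_k}\Big[\int_{\tau_k}^{\tau_{i+1}}(f_{i+1}-f_i)\,d\mu^A\Big].
$$
This is nonpositive for $i<k$, nonnegative for $i\ge k$, and positive on $\{\tau_k<\tau_{i+1}\}$. So $\p=(\tau,\eta)$ is a plan and $\tau\in\Ic$. Moreover $\lambda^\tau\in\Lc(\tau)$ and $\sum_i(\eta_i+A^i_T)=n\xi+\int_0^T\lambda^\tau\cdot f\,d\mu^A$. Hence $J^P(\p)=J(\tau,\lambda^\tau)$, and both equal $\Jh(\tau)$ by \eqref{eq:weak}. Finally,
$$
\int_0^T\lambda^\tau\cdot f\,d\mu^A-\sum_iA^i_{\tau_i}=\sum_{j=1}^nj\int_{\tau_j}^{\tau_{j+1}}f_j\,d\mu^A,
$$
which turns the equality in \eqref{eq:main1} into \eqref{eq:HTZ}.
\end{proof}

\begin{remark}
(i) The support condition is not listed in \cite{HTZ}, but some condition of this kind is needed for \eqref{eq:HTZ}. If $\mu^A=0$, all agents face the same problem and leave together. In Theorem \ref{thm:main}, such ties are handled by the sets $B^i_t$.

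(ii) Formula \eqref{eq:HTZ} can hold for all $(g,\mu^P)$ only if $f_1\le\cdots\le f_n$ holds $\mu^A\otimes\P$-a.e. Indeed, suppose that $f_j\le f_i$ fails on a set of positive measure for some $j<i$. The continuous finite variation process $A^j-A^i$ is then not a supermartingale, so $\P[D^{ij}_t>0]>0$ for some $t$. Lemma \ref{lem:D}(ii) and (P1) give $\tau\in\Ic$ with $\delta:=\E[(\tau_j-\tau_i)^+]>0$. Take $\mu^P(ds)=ds$ and $g_k:=K(\ind_{[0,\tau_k]}-\ind_{(\tau_k,T]})$, so that $\int_0^\sigma g_k\,ds=K(\tau_k-|\sigma-\tau_k|)$. Then $V^P$ exceeds the right-hand side of \eqref{eq:HTZ} by at least $K\delta-C$, where $C$ does not depend on $K$.
\end{remark}

For two agents, both $\Ic$ and $\Jh$ are explicit in every filtration. The condition below is a conditional, strict form of Rochet's cyclical monotonicity \cite{Roc}.

\begin{proposition}\label{prop:two}
Let $n=2$ and $\tau\in\Tc^2$. Let $(a,b):=(1,2)$ on $\{\tau_1\le\tau_2\}$ and $(a,b):=(2,1)$ otherwise, and set
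$$
\Delta:=F^a-F^b,\qquad\rho:=\E_{\tau_a}\big[\Delta^-_{\tau_b}\big],\qquad\kappa:=\E_{\tau_a}\Big[\int_{\tau_a}^{\tau_b}(f_b-f_a)\,d\mu^A\Big].
$$
Then $\tau\in\Ic$ if and only if $\kappa>0$ on $\{\tau_1\ne\tau_2\}$. In that case,
\begin{equation}\label{eq:two}
\Jh(\tau)=\E\Big[\sum_{i=1}^2\Big(\int_0^{\tau_i}g_i\,d\mu^P-F^i_{\tau_i}\Big)-\rho-(\rho+\Delta_{\tau_a})^+\Big].
\end{equation}
\end{proposition}

\begin{proof}
The pair $(a,b)$ is $\Fc_{\tau_a}$-measurable, and $\kappa=\E_{\tau_a}[\Delta_{\tau_b}]-\Delta_{\tau_a}$. Choosing $\eta$ amounts to choosing the nonnegative martingales $R^i:=Z^i-F^i$. Conditions (P1) and (P2) become
\begin{equation}\label{eq:R}
R^a_{\tau_b}-R^b_{\tau_b}\ge-\Delta_{\tau_b},\qquad R^b_{\tau_a}-R^a_{\tau_a}\ge\Delta_{\tau_a},
\end{equation}
the second inequality being strict on $\{\tau_a<\tau_b\}$. The reward of the plan is
$$
\E\Big[\sum_i\Big(\int_0^{\tau_i}g_i\,d\mu^P-F^i_{\tau_i}\Big)-R^a_{\tau_a}-R^b_{\tau_a}\Big].
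$$
Conditioning the first inequality in \eqref{eq:R} on $\Fc_{\tau_a}$ and adding the second gives $\kappa>0$ on $\{\tau_a<\tau_b\}$. Together with $R\ge0$, these inequalities also give $R^a_{\tau_a}\ge\rho$ and $R^b_{\tau_a}\ge(\rho+\Delta_{\tau_a})^+$.

Conversely, assume the condition on $\kappa$. Then $m:=\E_{\tau_a}[\Delta^+_{\tau_b}]=\rho+\Delta_{\tau_a}+\kappa$ is at least $(\rho+\Delta_{\tau_a})^+$. For $\eps\in(0,1)$, and with $0/0:=0$, let
$$
\beta:=\eps+(1-\eps)\frac{(\rho+\Delta_{\tau_a})^+}{m}\in[0,1],\qquad\eta_a:=\xi+\Delta^-_{\tau_b},\qquad\eta_b:=\xi+\beta\Delta^+_{\tau_b}.
$$
The first inequality in \eqref{eq:R} holds because $\beta\le1$. Further, $R^a_{\tau_a}=\rho$ and
$$
R^b_{\tau_a}=\eps m+(1-\eps)(\rho+\Delta_{\tau_a})^+\ge\rho+\Delta_{\tau_a}+\eps\kappa .
$$
So $(\tau,\eta)$ is a plan. Letting $\eps\to0$ and using \eqref{eq:cost} gives \eqref{eq:two}.
\end{proof}

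The computation with \eqref{eq:R} is also valid on a grid. In Example 2.10 of \cite{HTZ}, the condition on $\kappa$ and the right-hand side of \eqref{eq:two} give back the five feasible pairs in $\{0,1,2\}^2$ and their values, which were found there by enumeration.

The next example shows that Assumption \ref{ass:rich} cannot be removed from Theorem \ref{thm:main}(ii), and that no general existence statement can be added to it.

\begin{example}\label{ex:main}
Let $n=2$, $T=2$, $\xi=0$, and let $\mu^A=\mu^P$ be the Lebesgue measure. Take
$$
f_1=0,\quad f_2=-\ind_{[0,1)}+2\,\ind_{[1,2]},\quad g_1=-1,\quad g_2=3\,\ind_{[0,1)}-6\,\ind_{[1,3/2)}-4\,\ind_{[3/2,2]}.
$$
Put $\alpha(t):=\int_0^tf_2\,ds$. Then $|\alpha|\le1$, $\alpha(t)\ge-t$, $F^1=0$, $F^2=1-\alpha\ge0$ and $\int_0^tg_2\,ds+2\alpha(t)=\alpha(t)^-$. In Proposition \ref{prop:two}, one finds $\kappa=\E_{\tau_1\wedge\tau_2}[\alpha(\tau_2)-\alpha(\tau_1)]$. For $\tau\in\Ic$, one also finds $\rho+(\rho+\Delta_{\tau_a})^+=\E_{\tau_a}[F^2_{\tau_2}]$, whichever agent leaves first. Hence
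$$
\Jh(\tau)=\E\big[\alpha(\tau_2)^--\tau_1\big]-2,\qquad\tau\in\Ic.
$$

Suppose first that $\F$ is trivial. For $\tau\in\Ic$ one has $\alpha(\tau_2)\ge\alpha(\tau_1)\ge-\tau_1$, so $\Jh(\tau)\le-2$, with equality at $\tau=(0,0)$. Thus $V^P=-2$.

Now let Assumption \ref{ass:rich} hold. Since $\alpha^-=(|\alpha|-\alpha)/2\le(1-\alpha)/2$, every $\tau\in\Ic$ satisfies
$$
\Jh(\tau)\le-\frac32-\frac12\E[\kappa+\alpha(\tau_1)]-\E[\tau_1]\le-\frac32-\frac12\E[\kappa+\tau_1].
$$
Take $\tau_1=0$. Let $\tau_2=1$ on an event in $\Fc_1$ which is independent of $\Fc_0$ and has probability $p<1/2$, and let $\tau_2=2$ otherwise. Then $\kappa=1-2p>0$ and $\Jh(\tau)=p-2$. Thus $V^P=-3/2$. An optimal contract would require $\tau_1=0$ and $\kappa=0$, hence $\tau_2=0$. But $\Jh(0,0)=-2$, so no optimal contract exists.

By Remark \ref{rem:main}(ii), $W^{N,\one}_0=-3/2$ in the trivial filtration as well. So $V^P<W^{N,\one}_0$ there.
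\end{example}

\section{Discrete-time approximation and convergence}\label{sec:disc}

\subsection{The problem on a grid}

Let $\pi=\{0=t_0<\cdots<t_m=T\}$ be a grid, and let $\Tc^\pi$ be the set of $\pi$-valued stopping times. A contract is now an adapted integrable sequence $(Y_t)_{t\in\pi}$ with $Y_T\ge\xi$. Agent $i$ leaves at the smallest maximizer of $\E[A^i_\tau+Y_\tau]$ over $\Tc^\pi$, and $V^{P,\pi}$ denotes the principal's value. We keep the exact cumulative rewards $A^i$ and $G^i$, whereas \cite{HTZ} samples the rates at the grid points. For this reason no regularity of the rates in time will be needed.

The grid version of the recursion is a backward induction. Let $D^{\pi,ij}_T:=0$ and
$$
D^{\pi,ij}_{t_r}:=\Big(\E_{t_r}\Big[\int_{t_r}^{t_{r+1}}(f_j-f_i)\,d\mu^A+D^{\pi,ij}_{t_{r+1}}\Big]\Big)^+.
$$
Let $W^{\pi,\emptyset,\ell}:=-\ell\cdot F$. For $S\ne\emptyset$, define $H^{\pi,S,\ell}$ by \eqref{eq:H} with $(D^\pi,W^\pi)$ in place of $(D,W)$, and set
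$$
W^{\pi,S,\ell}_T:=-n\xi,\qquad W^{\pi,S,\ell}_{t_r}:=H^{\pi,S,\ell}_{t_r}\vee\E_{t_r}\big[X^{S,\ell}_{t_{r+1}}-X^{S,\ell}_{t_r}+W^{\pi,S,\ell}_{t_{r+1}}\big].
$$
Since $H^{\pi,S,\ell}_T=-n\xi$, these are the definitions of Section \ref{sec:cont} with $\Tc^\pi$ in place of $\Tc$.

\subsection{Convergence of the values}

\begin{theorem}\label{thm:disc}
Let Assumption \ref{ass:int} hold, and let $(\pi_k)$ be grids whose mesh tends to $0$.

\noindent$\mathrm{(i)}$ One has $V^{P,\pi_k}\le V^P$ and $V^{P,\pi_k}\to V^P$.

\noindent$\mathrm{(ii)}$ If Assumption \ref{ass:rich} also holds, then $V^{P,\pi_k}\le\E[W^{\pi_k,N,\one}_0]\le V^P$. In particular, $\E[W^{\pi_k,N,\one}_0]\to V^P$.
\end{theorem}

\begin{proof}
(i) Fix a grid $\pi$. The proof of Lemma \ref{lem:Y2p} applies to contracts on $\pi$ and to $\theta\in\Tc^\pi$, with the Doob decomposition in place of the Mertens decomposition. It produces a plan, in the sense of Definition \ref{def:plan}, whose exit times lie in $\Tc^\pi$. Conversely, for such a plan $\p$, the restriction of $Y^\p$ to $\pi$ induces the exit times of $\p$, as in Proposition \ref{prop:plans}. So $V^{P,\pi}$ is the supremum of $J^P(\p)$ over the plans in $\Pc(N,0)$ with $\pi$-valued exit times, and $V^{P,\pi}\le V^P$.

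By Lemma \ref{lem:delay} with $\theta_k=\theta=0$, every $\p\in\Pc(N,0)$ is a limit of plans $\p_k$ with $\pi_k$-valued exit times. Dominated convergence gives $J^P(\p_k)\to J^P(\p)$. Hence $\liminf_kV^{P,\pi_k}\ge V^P$.

(ii) Let $\p=(\tau,\eta)\in\Pc(N,0)$ have $\pi$-valued exit times. The proof of Lemma \ref{lem:D}(i) gives $D^{\pi,ij}_{\tau_i}>0$ on $\{\tau_i<\tau_j\}$. As in Step 3 of the proof of Theorem \ref{thm:main}, the variables $u^{S,\ell}:=W^{\pi,S,\ell}_{\tau_S}$ therefore satisfy \eqref{eq:u}. By \eqref{eq:weak} and Lemma \ref{lem:rounds}, $J^P(\p)\le\Jh(\tau)\le\E[W^{\pi,N,\one}_0]$. This is the first inequality.

For the second, apply the grid version of Lemma \ref{lem:Y2p} to $Y=F^i$ and $\sigma\in\Tc^\pi$. It gives a plan in $\Pc(N,\sigma)$ with $Z^j_\sigma=F^i_\sigma+D^{\pi,ij}_\sigma$. Use this plan as $\p^0$ in Step 4, keep the continuous-time values $w$, and let $\theta,\sigma$ range over $\Tc^\pi$. The same induction gives $W^{\pi,S,\ell}_\theta\le w^{S,\ell}_\theta$ for $\theta\in\Tc^\pi$. Hence $\E[W^{\pi,N,\one}_0]\le V^P$.
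\end{proof}

\section{Conclusion}

The exit contract problem has a first best formulation for arbitrary integrable reward rates. Monotonicity is what makes the optimal weights explicit and independent of the data. Without it, the weights must be optimized at each exit, and when lotteries are available this can be done by nested standard stopping problems. Crossing rates also bring two new effects: lotteries can be strictly profitable, and optimal contracts may fail to exist.

The recursion runs over all subsets of agents and over an $(n-1)$-dimensional family of weights. It would be useful to find classes of unordered rates for which far fewer states suffice. We have also not treated the restriction to Markovian contracts considered in \cite{HTZ}.

\appendix
\section{Appendix}

\subsection{Snell envelopes}

The following facts are classical; see El Karoui \cite[Chapter II]{EK}, Dellacherie and Meyer \cite[Appendix I]{DM}, and Kobylanski and Quenez \cite{KQ}.

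\begin{theorem}\label{thm:snell}
Let $X$ be an optional process of class (D).

\noindent$\mathrm{(i)}$ There is an optional strong supermartingale $\Sn(X)\ge X$ of class (D), unique up to indistinguishability, such that $\Sn(X)_\theta=\esssup_{\sigma\in\Tc_\theta}\E_\theta[X_\sigma]$ for all $\theta\in\Tc$. It has right limits, and $\Sn(X)_t=X_t\vee\Sn(X)_{t+}$ on $[0,T)$. It admits the Mertens decomposition $\Sn(X)=M-K$, where $M$ is a martingale and $K$ is predictable, nondecreasing and integrable, with $K_0=0$.

\noindent$\mathrm{(ii)}$ For $\theta\in\Tc$, one has $\sup_{\sigma\in\Tc_\theta}\E[X_\sigma]=\E[\Sn(X)_\theta]$. If $X$ is USCE, this supremum has a smallest maximizer.
\end{theorem}

\subsection{A finite-dimensional duality lemma}

\begin{lemma}\label{lem:finite}
Let $\emptyset\ne B\subset S\subset N$, $\ell\in\Lambda_S$, and let $\Psi$ be given by \eqref{eq:Psi}. Let $C\subset\R\times\R^n$ be convex, and assume that it contains a point $(\gamma,z)$ with $\max_{i\in B}z^i<\min_{j\in S\setminus B}z^j$. Assume also that $\varphi(\tilde\ell):=\sup_{(\gamma,z)\in C}(\gamma-\tilde\ell\cdot z)$ is finite for all $\tilde\ell\in\Lambda_{S,B}(\ell)$. Then
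$$
\inf_{\tilde\ell\in\Lambda_{S,B}(\ell)}\varphi(\tilde\ell)\ \le\sup_{(\gamma,z)\in C,\ y\in\R}\Psi(\gamma,z,y).
$$
\end{lemma}

\begin{proof}
(i) Write $S':=S\setminus B$. Let $v$ be the supremum of
$$
\psi:=\gamma-\sum_{j\in S'}\ell^jz^j-\sum_{i\in B}\ell^iy-\sum_{j\notin S}\ell^jx^j
$$
over $(\gamma,z)\in C$, $y\in\R$ and $x\in\R^{N\setminus S}$, subject to
$$
y\ge z^i\ \ (i\in B),\qquad z^j\ge y\ \ (j\in S'),\qquad x^j\ge z^j\text{ and }x^j\ge y\ \ (j\notin S).
$$
By assumption, some point satisfies all the constraints strictly. By convexity, $v$ is also the supremum over such points. At these points $\psi\le\Psi(\gamma,z,y)$, because $\ell^j\ge0$ for $j\notin S$. So it suffices to prove $\inf\varphi\le v$, and we may assume that $v<\infty$.

By the Lagrange multiplier theorem under Slater's condition \cite[Section 8.3, Theorem 1]{Lue}, there are $a^j\ge0$ for $j\notin S'$ and $b^j\ge0$ for $j\notin B$ such that
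$$
\psi+\sum_{i\in B}a^i(y-z^i)+\sum_{j\in S'}b^j(z^j-y)+\sum_{j\notin S}\big(a^j(x^j-z^j)+b^j(x^j-y)\big)\le v
$$
for all $(\gamma,z)\in C$ and all $y,x$. The coefficients of $x^j$ and $y$ must vanish, that is,
$$
a^j+b^j=\ell^j\ \ (j\notin S),\qquad\sum_{i\in B}a^i=\sum_{i\in B}\ell^i+\sum_{j\notin B}b^j .
$$
Put $\bar\ell^i:=a^i$ for $i\in B$ and $\bar\ell^j:=\ell^j-b^j$ for $j\notin B$. Then $\bar\ell$ satisfies all the linear conditions which define $\Lambda_{S,B}(\ell)$, and the inequality above reads $\varphi(\bar\ell)\le v$.

(ii) It remains to replace $\bar\ell$ by a rational vector. Intersect the polyhedron given by these linear conditions with a cube $[-m,m]^n$ containing $\bar\ell$, where $m$ is an integer. The result is a polytope with rational vertices. Hence $\bar\ell=\sum_rc_r\ell_r$ is a finite convex combination with $\ell_r\in\Lambda_{S,B}(\ell)$ and $c_r>0$. Given $\eps\in(0,1)$, choose a rational probability vector $(c'_r)$ with $c'_r\ge(1-\eps)c_r$. Then $\tilde\ell:=\sum_rc'_r\ell_r$ belongs to $\Lambda_{S,B}(\ell)$, and the convexity of $\varphi$ gives
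$$
\varphi(\tilde\ell)\le(1-\eps)v+\eps\max_r\varphi(\ell_r).
$$
Let $\eps\to0$.
\end{proof}

\end{document}
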